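\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted gamma factors: even orthogonal groups]{On the twisted gamma factors of a simple supercuspidal representation: a short proof for even orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11S37, 22E50; Secondary 11F85}
\keywords{Simple supercuspidal, gamma factor, Rankin--Selberg method}

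\begin{abstract}
Let $\pi$ be a simple supercuspidal representation of split $\SO_{2l}$ over a $p$-adic field, with $p$ arbitrary. Adrian and Kaplan determined the quadratic tamely ramified characters $\tau$ for which $\gamma(s,\pi\times\tau,\psi)$ has a pole at $s=1$. We give a short proof of their theorem, in which neither the intertwining operator nor its normalizing factor has to be computed. The same argument gives the exact $\gamma$-factor for every tamely ramified $\tau$.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $\pi$ be a simple supercuspidal representation of the split group $\SO_{2l}(F)$, in the sense of Gross and Reeder \cite{GR} and Reeder and Yu \cite{RY}. The $1$-dimensional summands of the Langlands parameter of $\pi$ are detected by the poles at $s=1$ of the Rankin--Selberg factors $\gamma(s,\pi\times\tau,\psi)$ of \cite{K13,K15}, where $\tau$ is a character of $F^*$. In this note we compute these factors for tamely ramified $\tau$, directly from their definition.

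The representation $\pi$ is compactly induced from a character $\chi$ of a group $K=Z\langle g_\chi\rangle I^+$, where $Z$ is the center, $I^+$ is the pro-unipotent radical of an Iwahori subgroup and $g_\chi$ is an involution. Once an additive character $\psi$ of level $1$ is fixed, $\pi$ is specified by a uniformizer $\varpi$, a unit $\alpha$, the sign $\epsilon=\chi(g_\chi)$ and the central character $\omega$ (see \S~\ref{sec:ssc}). Put $\gamma=-4\alpha$. We prove the following result, which is the main theorem of Adrian and Kaplan \cite{AK}. A character is called quadratic if its square is trivial.

\begin{thm}\label{thm:main}
Suppose that $\pi$ has parameters $(\varpi,\gamma,\epsilon,\omega)$ and that $\tau$ is quadratic and tamely ramified. If $\tau(\varpi)=-\chi(g_\chi)\tau(\gamma)$, then $\gamma(s,\pi\times\tau,\psi)$ is holomorphic and nonzero at $s=1$. Otherwise it has a simple pole there.
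\end{thm}

The proof, given in \S~\ref{sec:comp}, yields one closed formula for $\gamma(s,\pi\times\tau,\psi)$, valid for all tamely ramified $\tau$ and all $p$ (Corollary~\ref{cor:gamma}).

The $\gamma$-factor compares two integrals over a subgroup $H\cong\SO_3$. One involves a vector $f$ in a principal series of $H$, and the other involves $M^*f$, where $M^*$ is the normalized intertwining operator. Our starting point is that, in suitable coordinates, \emph{$g_\chi$ belongs to $H$}. It is the Atkin--Lehner involution of $H\cong\mathrm{PGL}_2$, and consequently $H\cap K$ is transitive on the flag variety of $H$. The vectors of the principal series which transform under $H\cap K$ by $\chi$ therefore form a line, and $M^*$ carries this line to the corresponding line of the dual principal series. On the natural generators of these lines the Rankin--Selberg integral is a volume, independent of $s$ and $\tau$. Thus the $\gamma$-factor is essentially the scalar by which $M^*$ acts. Since $M^*$ preserves the Jacquet integral by definition, this scalar is a quotient of two Jacquet integrals, and these turn out to be the numerator and the denominator of the $\gamma$-factor.

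In \cite{AK} the vector $f$ is not an eigenvector of $g_\chi$. The proof there finds the support and the values of a Whittaker function along two double cosets, evaluates the intertwining integral on each of them, sums the resulting series, and computes the normalizing factor of $M^*$ from Tate's functional equation (\cite[\S~4, \S~6]{AK}). We use the same Whittaker function, but of these steps we need only the easiest case of the support computation, which is proved below as Lemma~\ref{lem:support}. The factors for non-quadratic tame $\tau$ were first obtained by Adrian, Henniart, Kaplan and Oi \cite{AHKO}, who extended the computation of \cite{AK} and used it to describe the Langlands parameter. For odd $p$, the lift of $\pi$ to $\GL_{2l}$ was also found by Oi \cite{Oi}, through endoscopic character relations, and by Tam \cite{Tam}, through covers and M{\oe}glin's reducibility criterion. To deduce Theorem~\ref{thm:main} for odd $p$ from these two works, one needs the endoscopic classification and its compatibility with $\gamma$-factors.

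Letting an intertwining operator act on a line of eigenvectors of a compact subgroup, and comparing Jacquet integrals, is a classical device; for spherical vectors see Casselman and Shalika \cite{CS}. What we add is the observation that $(H\cap K,\chi)$ singles out such a line, and that the Rankin--Selberg integral is constant on its generator.

In \S~\ref{sec:RS} we recall the definition of the $\gamma$-factor, and in \S~\ref{sec:ssc} the construction of $\pi$ and of its Whittaker function. The proof occupies \S~\ref{sec:comp}.

\section{The groups and the Rankin--Selberg integral}\label{sec:RS}
Write $\oo$, $\pp$ and $\kappa$ for the ring of integers of $F$, its maximal ideal and the residue field, and put $q=|\kappa|$. The character $\psi$ of $F$ is trivial on $\pp$ and nontrivial on $\oo$. Fix $l\geq2$ and $\alpha\in\oo^\times$, and recall that $\gamma=-4\alpha$.

Let $G=\SO_{2l}(F)$ be defined by the form $(e_i,e_j)=\delta_{i+j,2l+1}$ on $F^{2l}$. Let $Z=\{\pm I_{2l}\}$, let $U<G$ be the group of upper triangular unipotent matrices, and let $\overline{B}<G$ be the group of lower triangular matrices. Set
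\begin{align*}
\psi_\alpha(u)=\psi\Big(\sum_{i=1}^{l-1}u_{i,i+1}+\alpha u_{l-1,l+1}\Big),\qquad u\in U.
\end{align*}

Put $e=e_l-\alpha e_{l+1}$, so that $(e,e)=-2\alpha=\gamma/2$. Let $H<G$ be the special orthogonal group of the span of $e_1,e,e_{2l}$, acting trivially on the orthogonal complement. In the basis $(e_1,e,e_{2l})$ define $t(a)=\diag(a,1,a^{-1})$ and
\begin{align*}
u(y)=\begin{pmatrix}1&2\alpha y&\alpha y^2\\&1&y\\&&1\end{pmatrix},\qquad
\overline{u}(x)=\begin{pmatrix}1&&\\x&1&\\\alpha x^2&2\alpha x&1\end{pmatrix},\qquad
w_1=\begin{pmatrix}&&1\\&-1&\\1&&\end{pmatrix}.
\end{align*}
Let $U_H=u(F)$ and $B_H=U_H\,t(F^*)$. As an element of $G$, $u(y)$ acts by
\begin{align*}
e_l\mapsto e_l+\alpha ye_1,\qquad e_{l+1}\mapsto e_{l+1}-ye_1,\qquad e_{2l}\mapsto e_{2l}+ye+\alpha y^2e_1,
\end{align*}
and fixes the other $e_i$. Hence $U_H<U$, the character $\psi_\alpha$ is trivial on $U_H$, and $u(y)$ has integral entries if $y\in\oo$. Finally let
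\begin{align*}
R=\left\{\diag\left(\begin{pmatrix}1&\\r&I_{l-2}\end{pmatrix},I_2,\begin{pmatrix}I_{l-2}&\\r'&1\end{pmatrix}\right)\in G\right\},
\end{align*}
which we identify with $F^{l-2}$ by means of the column $r$.

For a quasi-character $\tau$ of $F^*$ and $s\in\mathbb{C}$, let $V(\tau,s)$ be the space of smooth functions $f$ on $H$ satisfying $f(u(y)t(a)h)=\tau(a)|a|^sf(h)$. The group $H$ acts on it by right translation. The Jacquet integral of $f\in V(\tau,s)$ is
\begin{align*}
\Lambda(f)=\lim_{N\to\infty}\int_{\pp^{-N}}f(w_1u(y))\,\psi(-2\alpha y)\,dy.
\end{align*}
The limit stabilizes and gives the analytic continuation of the integral over $F$ (see \cite{CS}). The normalized intertwining operator $M^*(\tau,s):V(\tau,s)\to V(\tau^{-1},1-s)$ is, by definition, the meromorphic multiple of the standard intertwining operator for which
\begin{align}\label{eq:norm}
\Lambda(M^*(\tau,s)f)=\Lambda(f),\qquad f\in V(\tau,s).
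\end{align}
We use only \eqref{eq:norm} and the fact that $M^*(\tau,s)$ commutes with $H$.

Let $\pi$ be an irreducible representation of $G$ with central character $\omega$ and Whittaker model $\mathcal{W}(\pi,\psi_\alpha^{-1})$. For $W$ in this model and $f\in V(\tau,s)$, the Rankin--Selberg integral is
\begin{align*}
\Psi(W,f)=\int_{U_H\backslash H}\Big(\int_RW(rh)\,dr\Big)f(h)\,dh,
\end{align*}
the inner integral being left $U_H$-invariant. In general $\Psi$ is defined by meromorphic continuation in $s$. The $\gamma$-factor of \cite{K13,K15}, with the conventions of \cite[\S~2]{AK}, is the function such that for all $W$ and $f$,
\begin{align}\label{eq:FE}
\gamma(s,\pi\times\tau,\psi)\Psi(W,f)=\omega(-I_{2l})\tau(-1)^l\,\tau^{-2}(2\alpha)|2\alpha|^{1-2s}\,\Psi(W,M^*(\tau,s)f).
\end{align}
The factor in front of $\Psi$ on the right has no zeros or poles, so its precise form is irrelevant for Theorem~\ref{thm:main}.

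\begin{rmk}
This is the integral of \cite{AK} after a change of basis. There the inner integrand is $W'(rwj(h))$. The function $W'$ is a Whittaker function for the character $u\mapsto\psi_\alpha^{-1}(\iota^{-1}u\iota)$, where $\iota=\diag(I_{l-1},\tfrac14,4,I_{l-1})$. The embedding $j$ of $\SO_3$ is given by the basis $(e_{l-1},\tfrac14e_l+\gamma e_{l+1},e_{l+2})$, and $w\in G$ is a permutation matrix taking $e_{l-1},e_l,e_{l+1},e_{l+2}$ to $e_1,e_l,e_{l+1},e_{2l}$. The formula $W(g)=W'(\iota g\iota^{-1}w)$ is a bijection between the two Whittaker models. Since $\iota$ commutes with $R$ and $\iota^{-1}w$ takes the above basis to $(e_1,e,e_{2l})$, we have $W'(rwj(h))=W(rh)$.
\end{rmk}

\section{The simple supercuspidal representations of $\SO_{2l}$}\label{sec:ssc}
Let $I^+<G$ be the group of integral matrices which are upper triangular and unipotent modulo $\pp$. It has the Iwahori factorization $I^+=(U\cap I^+)(\overline{B}\cap I^+)$. Given a uniformizer $\varpi$, let $g_\chi\in G$ be the involution
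\begin{align*}
e_1\mapsto-\varpi e_{2l},\qquad e_{2l}\mapsto-\varpi^{-1}e_1,\qquad e_l\mapsto\alpha e_{l+1},\qquad e_{l+1}\mapsto\alpha^{-1}e_l,
\end{align*}
fixing the other $e_i$. It normalizes $I^+$ and preserves the affine generic character
\begin{align}\label{eq:chi}
\chi(k)=\psi\Big(\sum_{i=1}^{l-1}k_{i,i+1}+\alpha k_{l-1,l+1}+\varpi^{-1}k_{2l-1,1}\Big),\qquad k\in I^+.
\end{align}
(For $l=2$ there is one more simple affine root, and invariance under $g_\chi$ forces the additional summand $\alpha\varpi^{-1}k_{2,1}$. In that case we regard it as part of \eqref{eq:chi}.) Extend $\chi$ to the compact open subgroup $K=Z\langle g_\chi\rangle I^+$, and write $\epsilon=\chi(g_\chi)=\pm1$ and $\omega=\chi|_Z$. The compactly induced representation $\pi=\ind_K^G\chi$ is irreducible (\cite{GR,RY}). It is the simple supercuspidal representation with parameters $(\varpi,\gamma,\epsilon,\omega)$.

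We record two properties of $K$.
\begin{enumerate}
\item[(a)] If $k\in K$ and $k_{2l,1}=0$, then $k\in ZI^+$. Indeed $|k_{2l,1}|=q^{-1}$ for $k\in g_\chi ZI^+$.
\item[(b)] If $k\in ZI^+$ has a diagonal entry equal to $1$, then $k\in I^+$. Indeed, if $-k\in I^+$ then $p=2$, and in that case $Z<I^+$.
\end{enumerate}
In particular $U\cap K=U\cap I^+$, and on this group $\chi=\psi_\alpha$. As in \cite{AK}, we can therefore define a function $W$ on $G$, vanishing outside $UK$, by
\begin{align*}
W(uk)=\psi_\alpha^{-1}(u)\chi^{-1}(k),\qquad u\in U,\ k\in K.
\end{align*}
To see that $W\in\mathcal{W}(\pi,\psi_\alpha^{-1})$, let $d=\diag(d_1,\ldots,d_l,d_l,\ldots,d_1)\in G$ with $d_i=(-1)^{l-i}$ (a similar element is used in \cite[\S~2.3]{BX}). Conjugation by $d$ fixes $g_\chi$, preserves $I^+$ and changes the sign of each summand in \eqref{eq:chi}. It thus takes $\chi$ to $\chi^{-1}$, and $\pi\cong\ind_K^G\chi^{-1}$. By Frobenius reciprocity, $W$ generates a copy of $\pi$ in $\Ind_U^G\psi_\alpha^{-1}$.

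\section{The computation of $\gamma(s,\pi\times\tau,\psi)$}\label{sec:comp}
From now on $\tau$ is any quasi-character of $F^*$ which is trivial on $1+\pp$, and $W$ is the function just defined. Put $K_H=H\cap K$, a compact open subgroup of $H$.

\begin{lem}\label{lem:decomp}
We have $H=B_HK_H$. More precisely,
\begin{align*}
w_1u(y)\in\begin{cases}t(-\varpi)K_H&|y|\leq1,\\ U_H\,t(\alpha^{-1}y^{-2})K_H&|y|>1.\end{cases}
\end{align*}
\end{lem}
\begin{proof}
The involution $g_\chi$ fixes $e_l+\alpha e_{l+1}$ and sends $e$ to $-e$. Hence
\begin{align*}
g_\chi=t(-\varpi^{-1})w_1\in K_H.
\end{align*}
Since $u(\oo)\subset K_H$, the first case follows from $w_1u(y)=t(-\varpi)g_\chi u(y)$. We also get $\overline{u}(\pp)=g_\chi u(\oo)g_\chi^{-1}\subset K_H$, so the second case follows from the identity
\begin{align*}
w_1u(y)=u(-x)\,t(\alpha x^2)\,\overline{u}(x),\qquad x=(\alpha y)^{-1}.
\end{align*}
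The Bruhat decomposition $H=B_H\cup B_Hw_1U_H$ now gives $H=B_HK_H$.
\end{proof}

\begin{lem}\label{lem:support}
For $r\in R$ and $a\in F^*$, $W(rt(a))$ equals $1$ if $r\in\pp^{l-2}$ and $a\in1+\pp$, and equals $0$ otherwise.
\end{lem}
\begin{proof}
The matrix $b=rt(a)$ lies in $\overline{B}$, with $b_{2l,1}=0$ and $b_{l,l}=1$. Suppose $b=uk\in UK$. Then $b$ and $k$ have the same last row, so $k\in ZI^+$ by (a). The Iwahori factorization and $U\cap\overline{B}=\{1\}$ give $b\in ZI^+$, and $b\in I^+$ by (b). Now $b\in I^+$ if and only if $a\in1+\pp$ and $r\in\pp^{l-2}$. In that case $\chi(b)=1$, because all the entries of $b$ which occur in \eqref{eq:chi} are zero.
\end{proof}

\begin{lem}\label{lem:line}
The vectors $f\in V(\tau,s)$ such that $k\cdot f=\chi(k)f$ for all $k\in K_H$ are the multiples of the function
\begin{align*}
\phi_{\tau,s}(u\,t(a)k)=\tau(a)|a|^s\chi(k),\qquad u\in U_H,\ a\in F^*,\ k\in K_H.
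\end{align*}
Moreover, $\Psi(W,\phi_{\tau,s})$ is a positive constant, independent of $\tau$ and $s$.
\end{lem}
\begin{proof}
Since $H=B_HK_H$, for the first assertion it suffices to check that $\phi_{\tau,s}$ is well defined. Let $b=u\,t(a)\in B_H\cap K_H$. Then $W(t(a))=W(b)=\chi^{-1}(b)\neq0$. By Lemma~\ref{lem:support}, $a\in1+\pp$ and $\chi(b)=1=\tau(a)|a|^s$, as required.

The function $h\mapsto\phi_{\tau,s}(h)\int_RW(rh)\,dr$ is left $U_H$-invariant and right $K_H$-invariant. By Lemma~\ref{lem:support}, its value at $t(a)$ is $\vol(\pp)^{l-2}$ for $a\in1+\pp$, and $0$ for all other $a$. It is therefore $\vol(\pp)^{l-2}$ times the characteristic function of $U_HK_H$, and
\[
\Psi(W,\phi_{\tau,s})=\vol(\pp)^{l-2}\,\vol(U_H\backslash U_HK_H).\qedhere
\]
\end{proof}

It remains to evaluate one Jacquet integral. Define
\begin{align*}
P(s,\tau)=1+\epsilon\,\tau(-\varpi/\alpha)\,\mathcal{G}(\tau)\,q^{-s},\qquad
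\mathcal{G}(\tau)=\sum_{x\in\kappa^\times}\tau^{-2}(x)\psi(x).
\end{align*}

\begin{lem}\label{lem:jacquet}
Let $c=\varpi/(2\alpha)$. Then
$\Lambda(t(c)\cdot\phi_{\tau,s})=\epsilon|c|\vol(\oo)\cdot\tau(-2\alpha)|2\alpha|^sP(s,\tau)$.
\end{lem}
\begin{proof}
Since $w_1u(cy)t(c)=t(c^{-1})w_1u(y)$, we have
\begin{align*}
\Lambda(t(c)\cdot\phi_{\tau,s})=\tau^{-1}(c)|c|^{1-s}\lim_{N\to\infty}\int_{\pp^{-N}}\phi_{\tau,s}(w_1u(y))\,\psi(-\varpi y)\,dy.
\end{align*}
By Lemma~\ref{lem:decomp}, $\phi_{\tau,s}(w_1u(y))$ can be read off from the two factorizations in its proof. The character $\chi$ is trivial on $u(\oo)$, hence on its conjugate $\overline{u}(\pp)$, and $\chi(g_\chi)=\epsilon$. Thus
\begin{align*}
\phi_{\tau,s}(w_1u(y))=\begin{cases}\epsilon\,\tau(-\varpi)q^{-s}&|y|\leq1,\\ \tau^{-1}(\alpha y^2)|y|^{-2s}&|y|>1.\end{cases}
\end{align*}
Outside $\pp^{-1}$ this function is constant on cosets of $\pp^{-1}$, and $\psi(-\varpi y)$ has integral zero on each such coset. On $\pp^{-1}$ the integrand is constant on the cosets $-\varpi^{-1}x+\oo$, $x\in\kappa$. Separating $x=0$ from $x\neq0$, we find that the limit is
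\begin{align*}
\vol(\oo)\left(\epsilon\,\tau(-\varpi)q^{-s}+\tau(\varpi^2/\alpha)\mathcal{G}(\tau)q^{-2s}\right)
=\epsilon\,\vol(\oo)\,\tau(-\varpi)|\varpi|^sP(s,\tau).
\end{align*}
The lemma follows because $\varpi/c=2\alpha$.
\end{proof}

\begin{cor}\label{cor:gamma}
For every tamely ramified quasi-character $\tau$ of $F^*$,
\begin{align*}
\gamma(s,\pi\times\tau,\psi)=\omega(-I_{2l})\,\tau(-1)^l\,\frac{P(s,\tau)}{P(1-s,\tau^{-1})}.
\end{align*}
\end{cor}
\begin{proof}
As $M^*(\tau,s)$ commutes with $K_H$, Lemma~\ref{lem:line} shows that
\begin{align*}
M^*(\tau,s)\phi_{\tau,s}=m(s)\,\phi_{\tau^{-1},1-s}
\end{align*}
for a meromorphic function $m$, and that $\Psi(W,M^*(\tau,s)\phi_{\tau,s})/\Psi(W,\phi_{\tau,s})=m(s)$. Translate the displayed equality by $t(c)$ and apply $\Lambda$. By \eqref{eq:norm} and Lemma~\ref{lem:jacquet},
\begin{align*}
m(s)=\frac{\Lambda(t(c)\cdot\phi_{\tau,s})}{\Lambda(t(c)\cdot\phi_{\tau^{-1},1-s})}
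=\tau^2(2\alpha)|2\alpha|^{2s-1}\frac{P(s,\tau)}{P(1-s,\tau^{-1})}.
\end{align*}
Now substitute this in \eqref{eq:FE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tau^2=1$, then $\mathcal{G}(\tau)=-1$ and $\tau(-1/\alpha)=\tau(\gamma)$. Put $\eta=\chi(g_\chi)\tau(\varpi)\tau(\gamma)\in\{\pm1\}$. Corollary~\ref{cor:gamma} becomes
\begin{align*}
\gamma(s,\pi\times\tau,\psi)=\omega(-I_{2l})\,\tau(-1)^l\,\frac{1-\eta q^{-s}}{1-\eta q^{s-1}}.
\end{align*}
At $s=1$ this is holomorphic and nonzero if $\eta=-1$, and has a simple pole if $\eta=1$.
\end{proof}

\begin{rmk}
If $\tau^2$ is ramified, then $\mathcal{G}(\tau)\mathcal{G}(\tau^{-1})=q$. Writing $P(s,\tau)=1+z$, we get $P(1-s,\tau^{-1})=1+z^{-1}$, so Corollary~\ref{cor:gamma} reduces to the monomial
\begin{align*}
\gamma(s,\pi\times\tau,\psi)=\omega(-I_{2l})\,\tau(-1)^l\,\chi(g_\chi)\,\tau(-\varpi/\alpha)\,\mathcal{G}(\tau)\,q^{-s}.
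\end{align*}
This case was first treated in \cite{AHKO}.
\end{rmk}

\end{document}
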